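# A short derivation of the wave kinetic equation for the β-FPUT chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassilev and Wu derived the wave kinetic equation for the β-FPUT chain up to times $N^{-\epsilon}\min(N,\beta^{-4/3})$. We give a short, self-contained proof for the same scaling laws, times and random data. An elementary induction on graphs replaces the splicing, cutting and counting algorithms. The remainder is controlled by the symplectic structure, and the only renormalization is a constant change of the sound speed. We also find the leading term of the correlation $\mathbb E\,a_ka_{1-k}$, which corrects the original statement for times $t\lesssim 1/\beta$.

## 1. Introduction

Consider the periodic chain with Hamiltonian
$$\mathcal H=\sum_{j\in\mathbb Z/N\mathbb Z}\Big(\frac{p_j^2}{2}+\frac{r_j^2}{2}+\frac{\beta r_j^4}{4}\Big),\qquad r_j=q_{j+1}-q_j .$$
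The centre of mass decouples, so we take $\sum p_j=0$. For $k\in N^{-1}\mathbb Z\cap(0,1)$, let $Q_k=N^{-1/2}\sum_j q_je^{-2\pi ijk}$, define $P_k$ likewise, and set
$$\omega_k=2|\sin\pi k|,\qquad a_k=2^{-1/2}\big(\omega_k^{1/2}Q_k+i\omega_k^{-1/2}P_k\big).$$
The data are $a_k(0)=\sqrt{f(k)}\,\eta_k$. The $\eta_k$ are i.i.d., either standard complex Gaussian or uniform on the unit circle. Put $\sigma=N^{-1}\sum_k\omega_kf(k)$ and $T_{\rm kin}=1/(4\pi\beta^2)$. The collision operator is
$$\mathcal K(f)(k)=\frac9{16}\int_{\mathbb T^2}\omega\,\omega_1\omega_2\omega_3\,\big(f_1f_2f_3+ff_1f_2-ff_1f_3-ff_2f_3\big)\,\delta(\omega_1+\omega_2-\omega_3-\omega)\,dk_1dk_2 .$$
Here $\mathbb T=\mathbb R/\mathbb Z$, $k_3=k_1+k_2-k$, and a subscript $i$ means evaluation at $k_i$. As usual, $\delta(\Omega)$ is arclength divided by $|\nabla\Omega|$ on the regular part of $\{\Omega=0\}$.

**Theorem 1.** *Fix $\gamma\in(0,1)$, $\epsilon>0$ and a Lipschitz function $f:\mathbb T\to[0,\infty)$. Let $\beta=N^{-\gamma}$. There is $\kappa>0$ such that, uniformly in $k$ and in $N^\epsilon\le t\le N^{-\epsilon}\min(N,N^{4\gamma/3})$,*
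$$\mathbb E|a_k(t)|^2=f(k)+\frac t{T_{\rm kin}}\mathcal K(f)(k)+O\Big(N^{-\kappa}\frac t{T_{\rm kin}}\Big),\tag{1}$$
$$\mathbb E\,a_k(t)a_{1-k}(t)=\frac{3\beta\sigma}4\big(f(k)+f(1-k)\big)\big(e^{-i(2+3\beta\sigma)\omega_kt}-1\big)+O\Big(N^{-\kappa}\frac t{T_{\rm kin}}\Big).\tag{2}$$

If one keeps a constant mode $a_0$, as in [VW], both formulas hold trivially at $k=0$.

### Previous work

Deng and Hani [DH1, DH2] derived the wave kinetic equation for the cubic Schrödinger equation in dimensions $d\ge3$. In one dimension, Vassilev [V] reached times $T_{\rm kin}^{5/8-}$ for the MMT model. Wu [W] treated the β-FPUT chain with its non-resonant terms deleted. Deng, Ionescu and Pusateri [DIP] propagated randomness for water waves up to $T_{\rm kin}^{2/3-}$, and found diagrams that obstruct their method beyond that time.

The best result for the full chain is Theorem 1.1 of Vassilev and Wu [VW], which states (1) for smooth $f$. Its proof adapts the algorithm of [DIP], and I know of no other proof. The later work of Lü [L] on the quasilinear MMT equation uses a refinement of the same algorithm.

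### A correction

The theorem in [VW] also asserts (2) *without its first term*. That assertion is false in part of the stated range.

If $f\not\equiv0$, the supremum over $k$ of the first term in (2) is comparable to $\beta$. Indeed, on a fixed interval where $f>0$, the phase varies by an amount of order $t\gg1$, in steps of size $O(t/N)$. Thus (2) proves the assertion of [VW] whenever $\beta t$ exceeds a fixed positive power of $N$, and disproves it otherwise. In [VW, §8] the first-order terms are discarded as purely imaginary, but $\mathbb E\,a_ka_{1-k}$ need not be real.

An independent check is the virial identity for $\sum q_jp_j$, which reads
$$\frac d{dt}\sum_k\operatorname{Im}(a_ka_{1-k})+2\sum_k\omega_k\operatorname{Re}(a_ka_{1-k})=-\beta\sum_jr_j^4 .$$
Its right side has mean about $-3\beta\sigma^2N$, in agreement with (2). Such anomalous correlations are known in the physics literature [ZOL].

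### What is new

The time range is that of [VW]. Apart from (2) and the weaker assumption on $f$, the contribution is the proof, which simplifies three things.

1. **Counting.** One short induction (Lemma 3) replaces the small-gap and large-gap analysis, the classification and splicing of chains, and the cutting and removal algorithms.
2. **Renormalization.** A constant linear change of variables replaces the time-dependent phase, its bootstrap and the associated oscillatory integral estimates. Resonant and non-resonant interactions are treated together, with no normal form estimates.
3. **Remainder.** The Jacobian of the approximate solution almost solves the linearized equation, and a symplectic matrix controls its own inverse. No estimate on powers of the linearized Duhamel operator is needed.

Several ideas are borrowed. The graphs of paired trees, the cancellation on double edges and the use of distinguished leaves come from [DH1]. The resolvent bound for time integrals is standard [EY, LS]. The variables of Section 2 are a version of the renormalized waves of [GLC]. Lemma 2(a) is a version of [VW, Proposition 4.1].

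The only result we quote is hypercontractivity ([N] for Gaussians, [We] for the circle), in the following form. If $Y$ is a polynomial of degree at most $d$ in the $\eta_k,\bar\eta_k$, then
$$\|Y\|_{L^p}\le C_{p,d}\|Y\|_{L^2}\qquad(2\le p<\infty).\tag{3}$$

Throughout, $N$ is large. Constants may depend on $f,\gamma,\epsilon$, on the order of an expansion, and on a moment exponent $p$.

## 2. A change of variables

Let $\Theta=\frac\pi N\mathbb Z/2\pi\mathbb Z$, a set of $2N$ angles. Write $\hat y(\theta)=N^{-1/2}\sum_jy_je^{-2ij\theta}$, and define
$$u_\theta=e^{i\theta}\big(i\sin\theta\,\hat q(\theta)-\tfrac12\hat p(\theta)\big).$$
Then $u_{-\theta}=\bar u_\theta$, $u_0=u_\pi=0$ and $\hat r(\theta)=u_\theta+u_{\theta+\pi}$. The equations of motion become
$$\dot u_\theta=-i\sin\theta\,\big(2u_\theta+\beta\,\widehat{r^3}(\theta)\big).$$
For $\theta=\pi k\in(0,\pi)$ we have $u_\theta=ie^{i\theta}\sqrt{\sin\theta}\,a_k$, so
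$$|u_\theta|^2=\sin\theta\,|a_k|^2,\qquad u_\theta\bar u_{\theta+\pi}=\sin\theta\;a_ka_{1-k}.\tag{4}$$
Let $g=u(0)$. Then $\mathbb E|g_\theta|^2=m(\theta)$, where $m(\theta)=|\sin\theta|f(|\theta|/\pi)$ for $|\theta|\le\pi$. The function $m$ is even and Lipschitz on the circle, and $N^{-1}\sum_\Theta m=\sigma$.

Define $\mu\in[0,1)$, $c$ and $\lambda$ by
$$c=\frac{1+\mu}{1-\mu},\qquad 4\mu c^2=3\beta\sigma,\qquad \lambda=\frac{\beta}{c^2(1+\mu)^2}.$$
Up to errors $O(\beta^2)$, we have $\mu=\frac34\beta\sigma$, $c=1+\frac32\beta\sigma$ and $\lambda=\beta$. Set
$$v_\theta(ct)=u_\theta(t)+\mu u_{\theta+\pi}(t),\qquad \rho_j=N^{-1/2}\sum_{\theta\in\Theta}v_\theta e^{2ij\theta}.\tag{5}$$
Since $\rho(ct)=(1+\mu)r(t)$ and $u_\theta-\mu u_{\theta+\pi}=c(u_\theta+\mu u_{\theta+\pi})-(c-1)\hat r(\theta)$, we obtain
$$\dot v_\theta=-i\sin\theta\,\Big(2v_\theta+\lambda\,(\rho^3-3\sigma\rho)^\wedge(\theta)\Big),\qquad v_\theta(0)=g_\theta+\mu g_{\theta+\pi}.\tag{6}$$
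Here $\hat\rho(\theta)=v_\theta+v_{\theta+\pi}$, and $\widehat{\rho^3}(\theta)=N^{-1}\sum v_{\theta_1}v_{\theta_2}v_{\theta_3}$, summed over $\theta_1+\theta_2+\theta_3\equiv\theta\pmod\pi$.

We study (6) for times $0\le\tau\le t$, where $N^\epsilon\le t\le2N^{-\epsilon}\min(N,\beta^{-4/3})$. The small parameter is
$$\xi=\beta t^{3/4}\lesssim N^{-3\epsilon/4},\qquad\text{and}\qquad \xi^2t^{-1/2}=\beta^2t .$$

## 3. Diagrams

Let $v^n$ be the term of order $\lambda^n$ in the Duhamel expansion of (6), and let $\rho^n$ correspond to it as in (5). Thus $v^0_\theta(\tau)=e^{-2i\tau\sin\theta}v_\theta(0)$, and
$$v^n_\theta(\tau)=-i\lambda\sin\theta\int_0^\tau e^{-2i(\tau-\tau')\sin\theta}\Big(\sum_{n_1+n_2+n_3=n-1}\rho^{n_1}\rho^{n_2}\rho^{n_3}-3\sigma\rho^{n-1}\Big)^\wedge(\tau',\theta)\,d\tau' .$$
We expand $\mathbb E\,v^{n_1}_\theta\overline{v^{n_2}_{\theta'}}=\mathbb E\,v^{n_1}_\theta v^{n_2}_{-\theta'}$, where $\sin\theta\ne0$, $\theta'\in\{\theta,\theta+\pi\}$ and $n=n_1+n_2\ge1$.

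For Gaussian data, the mean of a product of $g$'s is a sum over pairings. Each pair $e$ must have indices $\phi_e,-\phi_e$, and it contributes $m(\phi_e)$. For random phases there is an extra factor $\prod_k1/p_k!$, where $p_k$ counts the pairs with $\phi_e=\pm\pi k$.

To handle this factor, define $b_1=1,b_2,\dots$ recursively by $1/p!=\sum\prod_Sb_{|S|}$, summed over the partitions of a $p$-element set into blocks $S$. The extra factor then equals $\sum\prod_Sb_{|S|}$, summed over the partitions of the set of pairs such that $\phi_e=\pm\phi_{e'}$ within each block. The Gaussian case is $b_2=b_3=\dots=0$.

A **diagram** consists of:

- two ordered ternary trees with $n_1$ and $n_2$ internal nodes, called *vertices* (a tree with no vertex is a single leaf);
- a set of *marked* leaves, at which we choose the term $\mu g_{\theta+\pi}$ of the data;
- a pairing of all the leaves, and a partition of the pairs into blocks.

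A pair is *marked* if it contains a marked leaf, *tied* if its block contains another pair, and *plain* if it is neither.

A **labelling** assigns $\theta_x\in\Theta$ to each node $x$, subject to these rules:

- the roots have labels $\theta$ and $-\theta'$;
- the label of a vertex is the sum of its children's labels modulo $\pi$;
- the leaves of a pair $e$ have labels $\phi_e$ and $-\phi_e$, with $\pi$ added at a marked leaf;
- $\phi_e=\pm\phi_{e'}$ within each block.

Put $\Omega_x=2\sum_{y\text{ child of }x}\sin\theta_y-2\sin\theta_x$. The value of the diagram is
$$\mathcal A=e^{2i\tau(\sin\theta'-\sin\theta)}\Big(\frac\lambda N\Big)^n\mu^{\#\text{marked leaves}}\sum_{\text{labellings}}\ \prod_x(-i\sin\theta_x)\prod_em(\phi_e)\int\prod_xe^{-it_x\Omega_x}dt_x .\tag{7}$$
Here $x$ runs over vertices, $0<t_x<\tau$, and each vertex has a smaller time than its parent.

A *loop* is a pair of sibling leaves. Summing over the label of a plain loop, and over its three possible positions, turns its vertex into the linear term $3\sigma\rho$. This cancels the term $-3\sigma\rho$ in (6), vertex by vertex. Hence
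$$\mathbb E\,v^{n_1}_\theta(\tau)\overline{v^{n_2}_{\theta'}(\tau)}=\sum_{\text{diagrams with no plain loop}}\Big(\prod_Sb_{|S|}\Big)\mathcal A .\tag{8}$$
The number of terms is $O_n(1)$.

**The graph of a diagram.** Give each vertex $x$ four half-edges, carrying the three labels of its children and the label $-\theta_x$. Join them by *tree edges* (between a vertex and its parent) and *pair edges* (between the parents of two paired leaves). This gives a multigraph $\Gamma$ with $n$ vertices and $2n-1$ edges. Two *external* half-edges remain, with labels $\mp\theta$ modulo $\pi$.

We will use the following properties.

- The four labels at a vertex sum to $0$ modulo $\pi$, and their sines sum to $\Omega_x/2$.
- The two labels on an edge sum to $0$ modulo $\pi$. They sum to $0$ in $\Theta$ unless the edge is a marked pair.
- Each edge and each external half-edge carries one factor $-i\sin\theta_x$ or $m(\phi_e)$ of (7). That factor is $O(|\sin(\text{label})|)$.

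A *bubble* is a tree edge together with a parallel pair edge.

## 4. Two elementary lemmas

Write $s_i=\sin\theta_i$, $c_i=\cos\theta_i$ and $m_i=m(\theta_i)$. Let $\nu$ be the uniform probability measure either on $\Theta$, with $2\le t\le N$, or on the whole circle, with any $t\ge2$. Uniformly in $\alpha$ and $x_0$,
$$\nu\{x:|\cos(x-x_0)-\alpha|\le\delta\}\lesssim\delta^{1/2}\qquad(\delta\gtrsim1/t).\tag{9}$$
We also use the following consequence of piecewise monotonicity.

$(*)$ *If $\varphi(x)=C_1\cos(x-x_0)+C_2$, the subset of the circle where $|\varphi|\le\delta$ and $|\varphi'|\ge D$ consists of $O(1)$ intervals of length at most $2\delta/D$.*

**Lemma 2.** *The following bounds hold uniformly in $\alpha\in\mathbb R$ and in $\psi$ in the support of $\nu$.*

*(a) With $\theta_3=\psi-\theta_1-\theta_2$,*
$$\iint|s_1s_2s_3|\,\mathbf 1\big[|s_1+s_2+s_3-\alpha|\le1/t\big]\,d\nu(\theta_1)d\nu(\theta_2)\lesssim t^{-1}\log t .$$

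*(b) With $\theta_2=\psi-\theta_1$,*
$$\int|s_1m_2+s_2m_1|\,\mathbf 1\big[|s_1+s_2-\alpha|\le1/t\big]\,d\nu(\theta_1)\lesssim t^{-1/2}.$$

*Proof.* (a) By symmetry, restrict to the region where $|c_1-c_2|$ is the largest of the differences $|c_i-c_j|$. Concavity of the sine gives $|\cos x-\cos y|\ge\frac12|x-y|\sin y$ for $x,y\in[0,\pi]$. Hence
$$\theta_i=\pm\theta_3+O(|c_1-c_2|/|s_3|)\qquad(i=1,2).$$
Adding the three angles shows that $|c_1-c_2|\gtrsim|s_3|\,d(\theta_3)$. Here $d$ is the distance to the at most five points $x$ of the circle that satisfy $jx=\psi$ for some $j\in\{3,1,-1\}$.

For fixed $\theta_3$, the derivative of $s_1+s_2$ in $\theta_1$ is $c_1-c_2$. By $(*)$, the admissible $\theta_1$ have measure $O\big(1/(t|s_3|d(\theta_3))\big)$. In the discrete case this absorbs the rounding error $O(1/N)$. The integral is therefore at most
$$C\int\min\Big(1,\frac1{t\,d(\theta_3)}\Big)d\nu(\theta_3)\lesssim t^{-1}\log t .$$

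(b) The weight is Lipschitz and vanishes when $\theta_2=-\theta_1$, so it is $O(|\sin(\psi/2)|)$. Also $s_1+s_2=2\sin(\psi/2)\cos(\theta_1-\psi/2)$. Now apply (9). ∎

When the vertices of a multigraph are ordered, the *back edges* of a vertex are its edges to earlier vertices. Call a vertex *rich* if it has at least three back edges. Call it *doubled* if its back edges are exactly two parallel edges. The *score* of the ordering is
$$4\,\#\{\text{rich vertices}\}+2\,\#\{\text{doubled vertices}\}.$$
Define
$$\Phi(G)=2\,\#\text{edges}-3\,(\#\text{vertices}-1).$$
This quantity is suggested by the classical bound $\Phi\le0$ for simple cactus graphs.

**Lemma 3.** *Let $G$ be a connected loopless multigraph with degrees at most $4$ and edge multiplicities at most $2$. For any vertex $o$, there is an ordering starting at $o$ in which every other vertex has a back edge and the score is at least $\Phi(G)$. If $G$ has a vertex of odd degree, the score can be made at least $\Phi(G)+1$.*

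*Proof.* We induct on the number of vertices. A single vertex has $\Phi=0$. A single edge has $\Phi=-1$ and score $0$. A double edge has $\Phi=1$ and score $2$.

Suppose $G$ has a cut vertex $x$. Write $G=G_1\cup G_2$, with smaller connected graphs that share only $x$, and with $o\in G_1$. Order $G_1$ from $o$, and then $G_2$ from $x$. Both the score and $\Phi$ add. If $G$ has an odd vertex, so does $G_1$ or $G_2$.

Otherwise $G$ has at least three vertices and no cut vertex, so all degrees are at least $2$. For any $x\ne o$ we may order $G-x$ by induction and put $x$ last. We have
$$\Phi(G)=\Phi(G-x)+2\deg x-3 .$$
There are three cases.

- *Some degree is odd.* Then at least two are, so we can choose $x\ne o$ of degree $3$. Adding $x$ raises $\Phi$ by $3$ and the score by $4$.
- *All degrees are even, and some edge is not doubled.* Choose an endpoint $x\neq o$ of that edge. Its other endpoint has odd degree in $G-x$, so $G-x$ has one unit to spare. If $\deg x=2$, adding $x$ raises $\Phi$ by $1$. If $\deg x=4$, it raises $\Phi$ by $5$ and the score by $4$. The spare unit suffices in both cases.
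- *Every edge is doubled.* Then $G$ is a doubled cycle of length $\ell\ge3$. Going around it gives score $2(\ell-2)+4\ge\ell+3=\Phi(G)$. ∎

## 5. The bound on diagrams

**Proposition 4.** *A diagram with $n\ge1$ vertices and no plain loop satisfies*
$$|\mathcal A|\lesssim(\log N)^{C}\sin^2\theta\;\xi^n\,t^{-1/4}\qquad(0\le\tau\le t).$$
*The right side may be multiplied by each of the following factors that applies:*

- *(a) $t^{-1/4}$, if the external half-edges are at different vertices;*
- *(b) $\xi t^{-1/4}$, if some leaf is marked;*
- *(c) $(t/N)^{1/2}$, if there is an unmarked loop;*
- *(d) $(t|\sin\theta|)^{-1}$, if $\theta'=\theta+\pi$ and no leaf is marked.*

*Proof.* **Step 1: the time integral.** Split the domain in (7) into at most $n!$ simplices $\tau>t_1>\dots>t_n>0$. On one of them put $E_j=\Omega_1+\dots+\Omega_j$, with $E_0=0$. The integral over this simplex is the convolution of the $n+1$ functions $x\mapsto e^{-iE_jx}\mathbf 1_{x>0}$, evaluated at $\tau$. By Laplace inversion, its modulus is at most
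$$\frac e{2\pi}\int_{\mathbb R}\prod_{j=0}^n\big|t^{-1}+i(y+E_j)\big|^{-1}dy .$$
Rounding each $\Omega_x$ to a point $\alpha_x\in t^{-1}\mathbb Z$ changes this expression by a bounded factor.

We now sum it over the rounded values, which lie in a bounded set. The sum over each of $E_1,\dots,E_{n-1}$ costs $O(t\log t)$. The remaining integral in $y$ is $O\big(t\log t/(1+t|E_n|)\big)$. Summing over $E_n$, we see that the time integral in (7) is bounded by
$$\sum_\alpha w(\alpha)\,\mathbf 1\big[\,|\Omega_x-\alpha_x|\le1/t\text{ for all }x\,\big],\qquad\text{where }w\geq 0,\quad\sum_\alpha w(\alpha)\lesssim t^n(\log t)^{n+1}.\tag{10}$$
In case (d), $E_n=\sum_x\Omega_x=-4\sin\theta$ is fixed. Only $O(1)$ rounded values of $E_n$ are then needed, which gives the factor (d).

**Step 2: ordering the graph.** Delete the loops of $\Gamma$, and let $L$ be their number. Then, as long as two pair edges are parallel, delete both. Suppose this happens $P$ times, and call the resulting graph $G$.

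The graph $G$ is connected. Indeed, all tree edges remain. If both trees have vertices, the number of pairs joining them is odd, because each tree has an odd number of leaves. The deletions preserve this parity.

Every multiple edge of $G$ is a bubble, and $\Phi(G)=n+1-2L-4P$. In case (a), $G$ has vertices of odd degree. Lemma 3 therefore gives an ordering, with $A$ rich and $B$ doubled vertices, such that
$$4(A+P)+2(B+L)\ge n+1,\qquad\text{and }\ \ge n+2\ \text{ in case (a)}.\tag{11}$$

Join each doubled vertex to its earlier neighbour along their bubble. This divides the vertices into $n-B$ *clusters*. Each cluster is a single vertex or a path of these bubbles, and has four further half-edges in $\Gamma$. Its earliest vertex is its only vertex that is not doubled, so it contains no other edges of $G$.

Order the clusters by their earliest vertices. Every cluster but the first has a back edge in $G$, and $A$ of them have at least three.

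Now restore the $P$ deleted double edges. None lies inside a cluster: it would use all four further half-edges, and the cluster would be a component of $\Gamma$ with no external half-edge. So each has a later cluster, which acquires at least $2+1=3$ back edges. This cluster meets at most two other edges, so it is not among the previous $A$. It cannot be the later cluster of two such double edges, since $2+2+1>4$. Therefore **at least $A+P$ clusters have at least three back edges in $\Gamma$.**

**Step 3: summing over labels.** From now on, "bubble" means one of the $B$ bubbles just used. Call the loops and the pair edges of the bubbles *local*. Call the edges between different clusters *outer*.

Let $\theta_1,\theta_2$ be the labels of the tree edge and the pair edge of a bubble, read at the parent vertex. If the pair is plain, exchanging $\theta_1$ and $\theta_2$ gives another labelling. The exchange affects no factor of (7) except $s_1m_2$. We may thus replace that factor by $\frac12(s_1m_2+s_2m_1)$. Do this for each plain bubble. Then take absolute values, apply (10), and fix $\alpha$.

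For each bubble, the outer labels determine $\psi=\theta_1+\theta_2$ modulo $\pi$. So a labelling is determined, up to $2^B$ choices, by the outer labels and the local $\phi_e$.

Fix $\phi_e$ on the marked local edges. Add the conditions $|\Omega_x-\alpha_x|\le1/t$ over a whole cluster, or over the part of a cluster on the parent's side of a bubble. The sines cancel on all unmarked edges inside the set over which we add. We obtain two constraints.

1. At each cluster, the sines of the outer labels sum to a fixed number, up to $O(1/t)$. The labels themselves have a fixed sum modulo $\pi$.
2. At each bubble, $s_1+s_2$ is within $O(1/t)$ of a number determined by the outer labels.

We sum in three stages.

*Unmarked local edges, with the outer labels fixed.* A plain local edge belongs to a bubble. It contributes $O(Nt^{-1/2})$, by constraint 2 and Lemma 2(b).

Next consider a block of tied pairs containing $j\ge1$ unmarked local edges. If the block contains any other pair, that pair's label is already fixed, and the $j$ labels have $O(1)$ choices. Otherwise $j\ge2$ and they have $O(N)$ choices. In both cases the cost per edge is at most a constant times $N^{1/2}=Nt^{-1/2}(t/N)^{1/2}$. After this stage we discard the remaining ties.

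*Outer edges.* Sum over the back edges of the second cluster, then over those of the third, and so on. At each stage, the other outer labels at that cluster belong to later sums and are held fixed.

A cluster with $d$ back edges contributes $O(N^{d-1})$. If $d\ge3$, constraint 1 and Lemma 2(a) improve this by a factor $t^{-1}\log t$. (For $d=4$, fix one label first.) The total power of $N$ is
$$\sum(d-1)=(2n-1-L-2B)-(n-B-1)=n-L-B .$$

*Marked local edges.* Each contributes $O(N\mu)$, and $N\mu\lesssim Nt^{-1/2}\cdot\xi t^{-1/4}$. Any other mark contributes $\mu\lesssim\xi t^{-1/4}$.

The external half-edges contribute $O(\sin^2\theta)$. Altogether,
$$|\mathcal A|\lesssim(\log N)^C\sin^2\theta\,(\beta t)^n\,t^{-(A+P)-(B+L)/2},$$
with the extra factors (b), (c) and (d) when they apply. Since $\beta t=\xi t^{1/4}$, inequality (11) finishes the proof. ∎

## 6. The remainder

**Proposition 5.** *Let $M=\lceil144/\epsilon\rceil$ and $V=\sum_{n\le M}v^n$. Then*
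$$\mathbb E\,v_\theta(t)\overline{v_{\theta'}(t)}=\mathbb E\,V_\theta(t)\overline{V_{\theta'}(t)}+O(N^{-10}).$$

*Proof.* Work in the real Euclidean space of vectors with $v_{-\theta}=\bar v_\theta$ and $v_0=v_\pi=0$, with $\|v\|^2=\sum|v_\theta|^2$. Equation (6) reads
$$\dot v=\mathsf S\nabla h(v),\qquad h(v)=\|v\|^2+\lambda\sum_j\big(\tfrac14\rho_j^4-\tfrac32\sigma\rho_j^2\big),\qquad(\mathsf Sv)_\theta=-i\sin\theta\;v_\theta .$$
The operator $\mathsf S$ is skew, with $\|\mathsf S\|\le1$ and $\|\mathsf S^{-1}\|\le N$. Since $\|\rho\|_\infty\le\|\rho\|_2\lesssim\|v\|$, the trilinear part of $\nabla h$ has norm $O(1)$. Let $D$ denote the derivative with respect to $v(0)$.

**Moments.** For $n\ge1$, the quantity $\sum_{\phi\ne0,\pi}\mathbb E|\partial v^n_\theta/\partial g_\phi|^2$ has an expansion like (8), with $n_1=n_2=n$ and one distinguished leaf in each tree. These two leaves form an untied pair, whose weight $m(\phi)$ is replaced by $\mathbf 1_{\phi\ne0,\pi}\le N|\sin\phi|$.

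This pair joins the two trees, so it is an outer edge. On outer edges we used only the bound $m\lesssim|\sin|$. Proposition 4 therefore applies with an extra factor $N$. The linear map $g\mapsto v(0)$ has bounded inverse, so (3) gives
$$\big\|\,\|v^n(\tau)\|+\|Dv^n(\tau)\|\,\big\|_{L^p}\lesssim N^2\xi^n .$$
This bound is clear for $n=0$.

The residual $R=\dot V-\mathsf S\nabla h(V)$ is a sum of linear and trilinear expressions in the $v^n$, each of total order at least $M$. Hence $\|R\|$ and $\|DR\|$ are $O(N^6\xi^M)=O(N^{-102})$ in $L^p$. Likewise, $\|\dot V\|$ and $\|D\dot V\|$ are $O(N^6)$ in $L^p$. Integrate in time and use Markov's inequality. Outside an event whose probability is $O(N^{-p})$ for every $p$,
$$\sup_{[0,t]}\big(\|V\|+\|DV\|\big)\le N^8,\qquad\int_0^t\big(\|R\|+\|DR\|\big)\le N^{-100}.\tag{12}$$

**Linear stability.** Assume (12). Let $U$ solve $\dot U=\mathsf Sh''(V)U$ with $U(0)=I$. Differentiation shows that $U^{\mathsf T}\mathsf S^{-1}U=\mathsf S^{-1}$. Therefore
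$$\|U^{-1}\|\le N\|U\| .$$
The matrix $DV$ solves the same equation with the forcing term $DR$, and $DV(0)=I$. Thus
$$DV(\tau)=U(\tau)\Big(I+\int_0^\tau U^{-1}DR\Big).$$
As long as $\|U\|\le N^9$, the integral has norm at most $N^{-90}$, and so $\|U\|\le2N^8$. By continuity, this bound holds on all of $[0,t]$. In particular $\|U(\tau)U(\tau')^{-1}\|\le N^{19}$.

**Nonlinear stability.** The difference $z=v-V$ vanishes at time $0$. While $\|z\|\le1$, it satisfies
$$\dot z=\mathsf Sh''(V)z-R+O(N^8\|z\|^2).$$
Hence $\|z(\tau)\|\le N^{-81}+CN^{28}\sup_{[0,\tau]}\|z\|^2$. By continuity, $\|z\|\le2N^{-81}$ on $[0,t]$.

On the exceptional event, conservation of energy gives $\|v\|^2\lesssim\mathcal H\lesssim\|g\|^2+\|g\|^4$. By Cauchy–Schwarz, that event contributes less than any power of $N$ to either second moment. ∎

## 7. The collision operator

Fix $\theta=\pi k\in(0,\pi)$ and write $s=\sin\theta$. Define
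$$F=s\,m_1m_2m_3-m(\theta)\,(s_1m_2m_3+m_1s_2m_3+m_1m_2s_3),\qquad\Omega=2(s_1+s_2+s_3-s).$$
Let $\Psi_t(y)=\frac1{2\pi t}\big|\int_0^te^{i\tau y}d\tau\big|^2$ be the Fejér kernel. It has integral $1$, and
$$\Psi_t(y)+t^{-1}|\Psi_t'(y)|\lesssim t(1+t|y|)^{-2}.$$

**Lemma 6.** *The integral $\mathcal K(f)(k)$ converges absolutely and is bounded in $k$. Uniformly in $k$ and in $2\le t\le N$,*
$$\frac1{N^2}\sum_{\theta_1+\theta_2+\theta_3\equiv\theta\ (\mathrm{mod}\ \pi)}F\,\Psi_t(\Omega)=\frac13\mathcal K(f)(k)+O\Big(t^{-1/50}+\frac tN\log t\Big).$$

*Proof.* Fix $\psi\in\{\theta,\theta+\pi\}$ and put $\theta_3=\psi-\theta_1-\theta_2$. All integrals and gradients below are in $(\theta_1,\theta_2)$. Lemma 2(a) gives, for every $t\ge2$,
$$\iint|s_1s_2s_3|\;t(1+t|\Omega|)^{-2}\lesssim\log t .\tag{13}$$
The function $F$ is Lipschitz and is $O(|s_1s_2s_3|)$. Hence
$$|\nabla(F\Psi_t(\Omega))|\lesssim(1+t|s_1s_2s_3|)\;t(1+t|\Omega|)^{-2}.$$
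The right side varies by a bounded factor on each lattice cell. By (13), the normalized sum for this $\psi$ equals $\pi^{-2}\iint F\Psi_t(\Omega)+O(tN^{-1}\log t)$.

**Degenerate points.** Let $\Delta=|\Omega|+|\nabla\Omega|$. We claim that
$$|F|\lesssim|s_1s_2s_3|\,\Delta^{1/6}.\tag{14}$$
Write $m(x)=\tilde f(x)\sin x$. The function $\tilde f$ is odd, bounded, and Lipschitz on each of $(0,\pi)$ and $(-\pi,0)$. Then $F=s\,s_1s_2s_3Z$, where
$$Z=\tilde f_1\tilde f_2\tilde f_3-\tilde f(\theta)\big(\tilde f_1\tilde f_2+\tilde f_1\tilde f_3+\tilde f_2\tilde f_3\big).$$
We must show that $s|Z|\lesssim\Delta^{1/6}$.

Since $|c_i-c_j|\lesssim\Delta$, the triple $(\theta_1,\theta_2,\theta_3)$ lies, up to permutation, within $O(\Delta^{1/2})$ of a point $(x,x,x)$ or of the point $(\psi,\psi,-\psi)$.

In the first case, $s$ equals both $3\sin x$ and $\pm\sin3x$, up to $O(\Delta^{1/2})$. Since $|3\sin x\pm\sin3x|\ge2|\sin x|^3$, we get $s\lesssim\Delta^{1/6}$.

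In the second case, $s=\sin\psi+O(\Delta^{1/2})$. We may assume that $s$ exceeds a large multiple of $\Delta^{1/2}$. Then $\psi=\theta$, and the three angles lie in the same half-circles as $(\theta,\theta,-\theta)$. Since $Z$ vanishes at that point, $Z=O(\Delta^{1/2})$. This proves (14).

**Passage to the limit.** Use a dyadic partition of unity to write $F=\sum_{j\ge0}F_j$. Here $F_j$ is supported where $\Delta\asymp2^{-j}$ and has Lipschitz constant $O(2^j)$. Put
$$I_j(t)=\iint F_j\Psi_t(\Omega),\qquad J_j(y)=\int_{\Omega=y}\frac{F_j}{|\nabla\Omega|}\,d\ell .$$

Let $|y|\le c_02^{-j}$, with $c_0$ a small constant. On the support of $F_j$ between the levels $\Omega=0$ and $\Omega=y$, we have $|\nabla\Omega|\gtrsim2^{-j}$. By $(*)$, applied in each variable, this region has area $O(2^j|y|)$. The field $F_j\nabla\Omega/|\nabla\Omega|^2$ has divergence $O(4^j)$ there. The divergence theorem gives
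$$|J_j(y)-J_j(0)|\lesssim8^j|y| .$$
Averaging over $y$ and using the area bound also gives $|J_j(0)|\lesssim4^j$.

Use the coarea formula where $|\Omega|\le c_02^{-j}$, and the decay of $\Psi_t$ elsewhere. This gives the first bound below. The second follows from (13) and (14). For all $t\geq2$,
$$|I_j(t)-J_j(0)|\lesssim8^jt^{-1/2},\qquad|I_j(t)|\lesssim2^{-j/6}\log t .$$
Taking $t=2^{7j+1}$ shows that $|J_j(0)|\lesssim(j+1)2^{-j/6}$. The same argument applies to $|F_j|$, so $\iint|F|\,\delta(\Omega)\lesssim1$. Now use the first bound when $2^j\le t^{1/7}$, and bound $I_j(t)$ and $J_j(0)$ separately otherwise. We obtain
$$\iint F\Psi_t(\Omega)=\iint F\,\delta(\Omega)+O(t^{-1/50}).$$

**Identification.** Sum over the two values of $\psi$, and substitute $\theta_i=\pm\pi k_i$ with $k_i\in(0,1)$. We have $|\sin(x+y+z)|<|\sin x|+|\sin y|+|\sin z|$ when the three sines on the right are nonzero. So $\Omega$ can vanish only for the three sign patterns with exactly one minus. Since $s|s_1s_2s_3|=\omega\omega_1\omega_2\omega_3/16$, each of these patterns contributes $\frac19\mathcal K(f)(k)$. ∎

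## 8. Proof of Theorem 1

Keep $\theta=\pi k$ and $s=\sin\theta\ge2/N$. Call a quantity *negligible* if it is $O(N^{-\kappa}s\beta^2t)$ for some $\kappa=\kappa(\gamma,\epsilon)>0$. Each of $\xi$, $\beta$, $1/t$, $t/N$ and $1/(\beta N)$ is bounded by a negative power of $N$. By Proposition 5, it suffices to sum the terms with $n_1,n_2\le M$, at $\tau=t$.

**Order $0$.** Directly from (6),
$$\mathbb E|v^0_\theta|^2=m(\theta)+O(s\beta^2),\qquad\mathbb E\,v^0_\theta\overline{v^0_{\theta+\pi}}=\mu\big(m(\theta)+m(\theta+\pi)\big)e^{-4ist}.$$

**Order $1$.** The graph is a single vertex with a loop that is not plain. There are three cases.

- If the loop is tied, its label has $O(1)$ values, so $\mathcal A=O(s\beta t/N)$.
- If both its leaves are marked, $\mathcal A=O(s\beta^3t)$.
- If exactly one of its leaves is marked, then $\Omega_x=\pm4\sin\phi_e+\text{const}$. By (9) and (10), $\mathcal A=O(s\beta^2t^{1/2}\log^2t)$.

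All three are negligible.

**Order $n\ge2$.** Recall that $\xi^2t^{-1/2}=\beta^2t$. Diagrams with a marked leaf are negligible by Proposition 4(b). Unmarked diagrams with $\theta'=\theta+\pi$ are negligible by Proposition 4(d). This leaves unmarked diagrams with $\theta'=\theta$. Only their real parts matter, because $\mathbb E|V_\theta|^2$ is real.

Suppose both external half-edges are at one vertex. That vertex is a root, and the external labels $\pm\theta$ cancel there. Negating the labels on all edges then gives another labelling. This conjugates every factor in (7) except the fixed factor $\mp is$ of that root. So $\mathcal A$ is purely imaginary and can be discarded.

In the remaining diagrams, Proposition 4(a) gives $|\mathcal A|\lesssim(\log N)^Cs\,\xi^{n-2}\beta^2t$. This is negligible if $n\ge3$. By Proposition 4(c), diagrams with $n=2$ and a loop are negligible too.

Only the graph with two vertices and a triple edge remains. If any pair is tied, there are $O(N)$ labellings, so $\mathcal A=O(s\beta^2t^2/N)$ is negligible. We compute the untied diagrams in the notation of Section 7.

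- For $(n_1,n_2)=(1,1)$ there are $6$ diagrams. Each has weight $s^2m_1m_2m_3$ and time integral $2\pi t\Psi_t(\Omega)$.
- For each of $(2,0)$ and $(0,2)$ there are $3\cdot6=18$ diagrams. Each has weight $-s\,m(\theta)s_1m_2m_3$, and its time integral has real part $\pi t\Psi_t(\Omega)$.

After symmetrizing in $\theta_1,\theta_2,\theta_3$, their sum is $12\pi\lambda^2t\,s\,N^{-2}\sum F\Psi_t(\Omega)$. By Lemma 6, we have shown that, up to negligible errors,
$$\mathbb E|v_\theta(t)|^2=m(\theta)+4\pi\lambda^2t\,s\,\mathcal K(f)(k),\qquad\mathbb E\,v_\theta(t)\overline{v_{\theta+\pi}(t)}=\mu\big(m(\theta)+m(\theta+\pi)\big)e^{-4ist}.$$

**Return to the original variables.** By (5),
$$u_\theta(t)=\frac{v_\theta(ct)-\mu v_{\theta+\pi}(ct)}{1-\mu^2}.$$
Also $|v_{\theta+\pi}|=|v_{\pi-\theta}|$ and $c\lambda^2=\beta^2(1+O(\beta))$. Thus, up to negligible errors,
$$\mathbb E|u_\theta(t)|^2=m(\theta)+4\pi\beta^2t\,s\,\mathcal K(f)(k),$$
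$$\mathbb E\,u_\theta(t)\overline{u_{\theta+\pi}(t)}=\mu\big(m(\theta)+m(\theta+\pi)\big)\big(e^{-4icst}-1\big).$$
Here $m(\theta)=sf(k)$, $m(\theta+\pi)=sf(1-k)$ and $2s=\omega_k$. Replacing $\mu$ by $\frac34\beta\sigma$ and $c$ by $1+\frac32\beta\sigma$ costs $O(s\beta^2+s\beta^3t)$, which is negligible. Dividing by $s$ and using (4) gives (1) and (2). ∎

## References

[DH1] Y. Deng and Z. Hani, *Full derivation of the wave kinetic equation*, Invent. Math. 233 (2023); arXiv:2104.11204.

[DH2] Y. Deng and Z. Hani, *Derivation of the wave kinetic equation: full range of scaling laws*, arXiv:2301.07063.

[DIP] Y. Deng, A. D. Ionescu and F. Pusateri, *On the wave turbulence theory of 2D gravity waves, II: propagation of randomness*, arXiv:2504.14304.

[EY] L. Erdős and H.-T. Yau, *Linear Boltzmann equation as the weak coupling limit of a random Schrödinger equation*, Comm. Pure Appl. Math. 53 (2000).

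[GLC] B. Gershgorin, Y. V. Lvov and D. Cai, *Renormalized waves and discrete breathers in β-FPU chains*, arXiv:math-ph/0506011.

[L] H. Lü, *The wave kinetic theory for quasilinear MMT equation*, arXiv:2608.22710.

[LS] J. Lukkarinen and H. Spohn, *Weakly nonlinear Schrödinger equation with random initial data*, Invent. Math. 183 (2011); arXiv:0901.3283.

[N] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).

[V] K. D. Vassilev, *One-dimensional wave kinetic theory*, arXiv:2408.13693.

[VW] K. D. Vassilev and B. Wu, *Rigorous derivation of the wave kinetic equation for full β-FPUT system*, arXiv:2605.19308.

[W] B. Wu, *Rigorous derivation of the wave kinetic equation for β-FPUT system*, arXiv:2506.02948.

[We] F. B. Weissler, *Logarithmic Sobolev inequalities and hypercontractive estimates on the circle*, J. Funct. Anal. 37 (1980).

[ZOL] J. Zaleski, M. Onorato and Y. V. Lvov, *Anomalous correlators, "ghost" waves and nonlinear standing waves in the β-FPUT system*, arXiv:1904.08571.
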